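\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\vph}{\varphi}
\newcommand{\vep}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1}\quad}{\hfill$\bullet$\par\medskip}

\title{Harris recurrence for degenerate diffusions\\ with time periodic drift.\\
A proof without transition densities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

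\begin{document}
\maketitle

\begin{abstract}
H\"opfner, L\"ocherbach and Thieullen proved that a degenerate diffusion with time periodic drift is positive Harris recurrent if it has a Lyapunov function and one attainable point at which the weak H\"ormander condition holds. We give a short self-contained proof. It needs neither Malliavin calculus nor hypoellipticity, and it invokes neither the support theorem nor the theory of Harris chains. The minorization is obtained by shifting the Brownian path in $d$ deterministic directions and changing variables in an integral over $\R^d$. The convexity and boundary conditions on the state space turn out to be unnecessary.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X$ be a solution in $\R^d$ of
\begin{equation}\label{sde}
dX_t \;=\; b(t,X_t)\,dt \;+\; \si(X_t)\,dW_t \quad,\quad t\ge 0\;,
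\end{equation}
where $W$ is an $m$-dimensional Brownian motion, the coefficients are smooth, and $b$ has period $T$ in time. Nothing is assumed about the rank of $\si$. The main theorem of H\"opfner, L\"ocherbach and Thieullen (\cite{HLT}, Theorem 1) says that a Lyapunov function, together with a single point $x^*$ which is attainable by deterministic control and satisfies the weak H\"ormander condition, makes $(X_{kT})_k$ and $(t \bmod T,X_t)_t$ positive Harris recurrent. Their application is a stochastic Hodgkin-Huxley model.

The proof in \cite{HLT} has three layers: smooth local transition densities, constructed in \cite{HLT-dens} by Malliavin calculus; a localized support theorem, deduced from \cite{SV,MS}; and the theory of Nummelin \cite{Num} and Meyn and Tweedie \cite{MT}, applied to a sampled chain. The shortest version we know is Holbach's (\cite{Hol}, Theorem 2.2). He condenses the third layer, observes that the densities have to be lower semicontinuous jointly in both variables, and takes the first two layers from \cite{HLT,HLT-dens}. The usual treatment of time homogeneous equations, see e.g.\ \cite{BH}, also combines hypoellipticity with the support theorem.

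We replace all three layers by direct arguments. The main point is that Harris recurrence asks only for a \emph{lower bound} on the transition probabilities. Such a bound can be read off from any event of positive probability, by the inverse function theorem, with constants depending on $\omega$. So we need no integration by parts, no Norris lemma and no moment bounds for an inverse covariance matrix. That control paths are followed with positive probability comes from two applications of It\^o's product rule. Finally, a lower bound for Ces\`aro means gives both the invariant probability and the recurrence. Besides It\^o calculus and Girsanov's theorem, we quote only the differentiability of stochastic flows and Birkhoff's ergodic theorem.

The ideas which we combine have earlier sources. Cameron-Martin shifts and the use of the semimartingale decomposition to produce brackets go back to Bismut \cite{Bis}; for a pathwise form of the latter see Friz and Shekhar \cite{FS}. Studying a law along finite-dimensional families of shifts is the stratification method of \cite{DLS}. The work closest to our minorization is Shirikyan's \cite{Shi}. He avoids hypoellipticity by taking images of measures under smooth maps, for systems which depend smoothly on a noise in a Banach space; see Raqu\'epas \cite{Raq} for related work on additive Brownian noise. For (\ref{sde}) such smooth dependence is in general not available, and we differentiate in $d$ directions only. Using Girsanov's theorem to subtract from $W$ a smoothed copy of itself is the approach to the support theorem of Mackevi\v{c}ius \cite{Mac} and Millet and Sanz-Sol\'e \cite{MS}. We smooth exponentially, so that the corrector method of averaging theory \cite{PSV} applies. Lower bounds as a tool for Markov operators are due to Lasota and Yorke \cite{LY}, and in Ces\`aro form to Emel'yanov and Wolff \cite{EW}.

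Section \ref{sec:outline} contains the assumptions and the theorem. Section \ref{sec:lemmas} formulates three lemmas, on control paths, on brackets and on minorization, and proves the second. The minorization and the theorem are proved in Section \ref{sec:proofs}, and the lemma on control paths in Section \ref{sec:app}, which does not depend on Section \ref{sec:proofs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outline of results}\label{sec:outline}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Setting and assumptions}

\begin{ass}\label{ass:1}
a) The state space $E$ is a Borel subset of an open set $U\subset\R^d$, and the coefficients of (\ref{sde}) are $C^\infty$ on $\R_+\times U$.\\
b) For every starting time and every starting point in $E$, equation (\ref{sde}) has a unique strong solution, which stays in $E$ forever.
\end{ass}

Let $P_{s,t}$ be the transition probabilities, regarded also as measures on $\R^d$ carried by $E$. Let $Q_x$ be the law on $C([0,\infty),E)$ of the solution with $X_0=x$, and let $\theta_t$ be the shifts on this space. We put $Q_\mu:=\int\mu(dx)\,Q_x$ and denote the corresponding expectation by $\EE_\mu$.

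\begin{ass}\label{ass:2}
a) $b(t+T,x)=b(t,x)$ for all $t$ and $x$.\\
b) There are a measurable function $V:E\to[1,\infty)$, a compact set $K\subset E$ and $\vep>0$ such that
$$
\sup_K P_{0,T}V<\infty \quad,\quad P_{0,T}V\le V-\vep \quad\mbox{on } E\setminus K\;.
$$
\end{ass}

By a), the skeleton chain $(X_{kT})_{k\ge0}$, with kernel $P:=P_{0,T}$, and the process $\ov X_t:=(t \bmod T,X_t)$, with values in $\TT\times E$ where $\TT:=\R/T\mathbb{Z}$, are time homogeneous Markov processes.

Write $\si_1,\ldots,\si_m$ for the columns of $\si$, $D$ for the derivative in space, and
$$
\wt b \;:=\; b-\frac12\sum_{\ell=1}^m (D\si_\ell)\,\si_\ell
$$
for the Stratonovich drift. The vector fields $V_0:=\partial_t+\wt b\cdot\nabla$ and $V_\ell:=\si_\ell\cdot\nabla$ act on time dependent vector fields $L(t,x)\in\R^d$ through the brackets
$$
[V_0,L]=\partial_tL+(DL)\,\wt b-(D\wt b)\,L \quad,\quad
[V_\ell,L]=(DL)\,\si_\ell-(D\si_\ell)\,L \;,\; 1\le\ell\le m\;.
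$$
Let $\cL$ be the smallest set of vector fields which contains $\si_1,\ldots,\si_m$ and is stable under $L\mapsto[V_\ell,L]$ for $0\le\ell\le m$. This set is countable.

\begin{defin}
A \emph{control path} on $[0,S]$ is a solution $\vph:[0,S]\to U$ of
\begin{equation}\label{control}
\dot\vph(t)\;=\;\wt b(t,\vph(t))+\si(\vph(t))\,u(t)
\end{equation}
for some $u\in L^2([0,S],\R^m)$.
\end{defin}

\begin{ass}\label{ass:3}
There is a point $x^*\in E$ with the following properties.\\
a) The vectors $L(0,x^*)$, $L\in\cL$, span $\R^d$.\\
b) For every $x\in E$ and every open $B\ni x^*$, there are $k\ge1$ and a control path $\vph$ on $[0,kT]$ with $\vph(0)=x$ and $\vph(kT)\in B$.
\end{ass}

\begin{rem}\rm
Assumptions 1--3 of \cite{HLT} imply ours. There, in addition, $E$ is an increasing union of convex compact sets and has an entrance boundary, $x^*$ is an interior point, the brackets span $\R^d$ at $(s,x^*)$ for every $s$, and from every $x$ some control path stays in $E$ and converges to $x^*$ as $t\to\infty$.
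\end{rem}

\begin{ex}\rm
Example 1 of \cite{HLT} has $E=\R\times[0,\infty)$, $T=1$, $b(t,x)=(-c\sin^2(2\pi t)\,x_1\,,\,1-x_2)$ with $c>0$, and $\si_1(x)=(1,x_2)$. The function $V(x)=1+|x_1|+x_2$ satisfies $PV\le\gamma V+3$ for some $\gamma<1$. The control $u=0$ drives every point to $x^*=(0,\frac23)$. At $(0,x^*)$ we have $\si_1=(1,\frac23)$ and $[V_0,\si_1]=(0,1)$. So our assumptions hold for every $c>0$.
\end{ex}

\subsection{Main result}

As usual (\cite{Rev,ADR}), a time homogeneous Markov chain or process is \emph{positive Harris recurrent} if it has an invariant probability such that, from every starting point, it almost surely spends infinite total time in each set charged by this probability.

\begin{theo}\label{theo:1}
Grant Assumptions \ref{ass:1}--\ref{ass:3}.\\
a) The chain $(X_{kT})_{k\ge0}$ is positive Harris recurrent, with a unique invariant probability $\mu$.\\
b) The process $\ov X$ is positive Harris recurrent, with invariant probability
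$$
\ov\mu(ds,dy)\;=\;\frac1T\,ds\;[\mu P_{0,s}](dy)\quad,\quad 0\le s<T\;.
$$
c) For every real-valued, measurable, $Q_\mu$-integrable path functional $\eta$ and every $x\in E$,
$$
\frac1n\sum_{k=0}^{n-1}\eta\circ\theta_{kT}\;\longrightarrow\;\EE_\mu\,\eta\qquad\mbox{$Q_x$-almost surely.}
$$
\end{theo}

Parts a) and b) contain Theorem 1 of \cite{HLT}. The law of large numbers c) is obtained on the way. We do not recover the smooth densities which \cite{HLT} uses for further results on analytic coefficients.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Control paths. Brackets. Minorization}\label{sec:lemmas}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since we want lower bounds only, one cut-off suffices for localization. Call an open set $G$ a \emph{window} if its closure is a compact subset of $U$. To \emph{cut off outside $G$} means to multiply $b$ and $\si$ by a function in $C_c^\infty(U)$ which equals $1$ on $G$. This changes neither $\wt b$ nor the brackets on $G$. Once a cut-off is made, $b,\si,\wt b,V_\ell,\cL$ refer to the new coefficients, and $X^x$ denotes the solution of the new equation with $X^x_0=x\in\R^d$, driven by $W$ under a probability $\PP$. For $x\in E\cap G$ it agrees with the original solution until both leave $G$. Hence, writing $f[0,t]$ for the range of a path,
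\begin{equation}\label{loc}
P_{0,t}(x,A)\;\ge\;\PP\big(X^x_t\in A\,,\;X^x[0,t]\subset G\big)\quad,\quad x\in E\;,\; A \mbox{ Borel.}
\end{equation}

We use the following standard theorem on stochastic flows (\cite{Kun}, Chapter 4).
\begin{itemize}
\item[(F)] \emph{Suppose the coefficients of an It\^o equation on $[0,S]\times\R^n$ are smooth and bounded with all their derivatives. Then the solutions can be chosen such that, almost surely, $X^x_t$ and its derivatives in $x$ are continuous in $(t,x)$. The Jacobian $\partial_xX^x_t$ is invertible and solves the formally differentiated equation.}
\end{itemize}
Smooth dependence on a parameter in a bounded set is included: adjoin the parameter as a coordinate which is constant in time.

\subsection{Control paths}

\begin{lem}\label{lem:control}
Grant Assumption \ref{ass:1}. Let $\vph$ be a control path on $[0,S]$ with $\vph(0)=x\in E$, and let $B\ni\vph(S)$ be open. Then $P_{0,S}(y,B)$ is bounded away from $0$ for $y\in E$ near $x$.
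\end{lem}

This is the only information on supports which we need. It is proved in Section \ref{sec:app}.

\subsection{The weak H\"ormander condition}

Cut off outside a window containing $x^*$, and put $X^*_t:=X^{x^*}_t$ and $J_t:=\partial_xX^x_t|_{x=x^*}$.

\begin{lem}\label{lem:span}
Under Assumptions \ref{ass:1} and \ref{ass:3} a), the vectors $J_t^{-1}\si_\ell(X^*_t)$, $0\le t\le T$, $1\le\ell\le m$, span $\R^d$ almost surely.
\end{lem}

\begin{proof}
1) For $L\in\cL$ put $Y^L_t:=J_t^{-1}L(t,X^*_t)$. From $dJ=(D\wt b)J\,dt+\sum_\ell(D\si_\ell)J\circ dW^\ell$ and the Stratonovich chain rule we get
\begin{equation}\label{bracket}
dY^L_t\;=\;Y^{[V_0,L]}_t\,dt+\sum_{\ell=1}^mY^{[V_\ell,L]}_t\circ dW^\ell_t\;.
\end{equation}
Along partitions $(t_i)$ of $[0,t]$ with mesh tending to $0$, we therefore have, for $1\le\ell\le m$,
\begin{align}
\sum_i\big(Y^L_{t_{i+1}}-Y^L_{t_i}\big)\big(W^\ell_{t_{i+1}}-W^\ell_{t_i}\big)
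&\;\longrightarrow\;\int_0^tY^{[V_\ell,L]}_s\,ds\;,\label{sum1}\\
\sum_i\tfrac12\big(Y^L_{t_{i+1}}+Y^L_{t_i}\big)\big(W^\ell_{t_{i+1}}-W^\ell_{t_i}\big)
&\;\longrightarrow\;\int_0^tY^L_s\circ dW^\ell_s\label{sum2}
\end{align}
in probability. After passing to subsequences, both limits hold outside one null set, for all $L\in\cL$, all $\ell$ and all rational $t\le T$.

2) Fix $\omega$ outside this null set, and let $H$ be the span in question. Call $L$ \emph{good} if $Y^L_t\in H$ for all $t\le T$. The fields $\si_\ell$ are good by definition. If $L$ is good, the sums in (\ref{sum1}) lie in $H$, and so do their limits. Differentiating in $t$, we see that $[V_\ell,L]$ is good for $1\le\ell\le m$. By (\ref{sum2}) applied to these brackets, the stochastic integrals in (\ref{bracket}) lie in $H$. Hence so does $\int_0^tY^{[V_0,L]}_sds$, and $[V_0,L]$ is good as well. Thus every $L\in\cL$ is good. In particular $H$ contains all $Y^L_0=L(0,x^*)$, so $H=\R^d$.
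\end{proof}

\subsection{Minorization at the attainable point}

\begin{lem}\label{lem:minor}
Under Assumptions \ref{ass:1} and \ref{ass:3} a), there are an open ball $B\ni x^*$ and a finite measure $\nu\ne0$ on $E$ such that
$$
P_{0,T}(x,\cdot)\;\ge\;\nu\quad\mbox{for all }x\in B\cap E\;.
$$
\end{lem}

In contrast to \cite{HLT} and \cite{Hol}, the bound is for one step of the skeleton chain itself, and no sampled chain will be needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Lemma \ref{lem:minor} and Theorem \ref{theo:1}}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Shifts of the Brownian path}

\begin{proof}[Proof of Lemma \ref{lem:minor}]
1) The range $X[0,T]$ is a compact subset of $U$, and countably many increasing windows exhaust $U$. So there is a window $G$ with $Q_{x^*}(X[0,T]\subset G)>0$. Cut off outside $G$. For the countably many controls $u(t)=t^ne_\ell$, where $n\ge0$ and $(e_\ell)$ is the standard basis of $\R^m$, put
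$$
Z(u)\;:=\;\int_0^TJ_t^{-1}\si(X^*_t)\,u(t)\,dt\;.
$$
By the Weierstrass theorem, a vector orthogonal to all $Z(u)$ is orthogonal to all $J_t^{-1}\si_\ell(X^*_t)$. So the $Z(u)$ span $\R^d$ almost surely, by Lemma \ref{lem:span}. By countability we can choose $u_1,\ldots,u_d$ among these controls, not depending on $\omega$, such that
$$
\Omega_0\;:=\;\big\{X^*[0,T]\subset G\;,\;\det\big(Z(u_1),\ldots,Z(u_d)\big)\ne0\big\}
$$
has positive probability.

2) For $z$ in the cube $C:=(-\frac12,\frac12)^d$ put $u^z:=\sum_kz_ku_k$, and let $X^{x,z}$ solve
$$
dX^{x,z}_t=b(t,X^{x,z}_t)\,dt+\si(X^{x,z}_t)\,\big(dW_t+u^z(t)\,dt\big)\quad,\quad X^{x,z}_0=x\;.
$$
Take the version given by (F), and remove the exceptional null set from $\Omega_0$. Differentiating the equation in $z$ and varying the constants gives
\begin{equation}\label{deriv}
\partial_{z_k}X^{x,z}_T\;=\;J_T\,Z(u_k)\quad\mbox{at }(x,z)=(x^*,0)\;.
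\end{equation}
The Cameron-Martin density
$$
M_z\;:=\;\exp\Big(-\sum_kz_k\int_0^Tu_k\cdot dW-\frac12\int_0^T|u^z|^2\,dt\Big)
$$
is positive and continuous in $z$. Under $M_z\cdot\PP$, the process $X^{x,z}$ has the law of $X^x$. We insert this in (\ref{loc}) and average over $z\in C$. For $x\in E$ and Borel $A$ this gives
\begin{equation}\label{average}
P_{0,T}(x,A)\;\ge\;\EE\,I(x,A)\quad,\quad
I(x,A):=\int_C M_z\,1_A(X^{x,z}_T)\,1_{\{X^{x,z}[0,T]\subset G\}}\,dz\;.
\end{equation}

3) Fix $\omega\in\Omega_0$. By (\ref{deriv}), the $C^1$ map $\Psi(x,z):=(x,X^{x,z}_T)$ has an invertible derivative at $(x^*,0)$. So it maps an open neighbourhood $N\subset\R^d\times C$ of this point diffeomorphically onto an open set. Shrinking $N$, we find by continuity a rational $\delta>0$ such that
$$
X^{x,z}[0,T]\subset G\quad\mbox{and}\quad M_z\ge\delta\,\big|\det\partial_zX^{x,z}_T\big|\qquad\mbox{for }(x,z)\in N\;.
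$$
The set $\Psi(N)$ contains a product $B\times B'$ of open balls with rational centres and radii, where $x^*\in B$. The substitution $y=X^{x,z}_T$ on $\{z:(x,z)\in N\}$ now yields
\begin{equation}\label{pathwise}
I(x,A)\;\ge\;\delta\,\Leb(A\cap B')\quad\mbox{for all $x\in B$ and all Borel $A$}\;.
\end{equation}

4) The triple $(\delta,B,B')$ depends on $\omega$, but ranges over a countable set. Hence one triple satisfies (\ref{pathwise}) for all $\omega$ in a set of outer probability $p>0$. For fixed $x\in B\cap E$ and $A$, the event $\{I(x,A)\ge\delta\,\Leb(A\cap B')\}$ contains this set, so its probability is at least $p$. By (\ref{average}),
$$
P_{0,T}(x,A)\;\ge\;p\,\delta\,\Leb(A\cap B')\;=:\;\nu(A)\;.
$$
The measure $\nu$ is carried by $E$, since $\nu\le P_{0,T}(x^*,\cdot)$.
\end{proof}

\subsection{Ces\`aro means and recurrence}

\begin{proof}[Proof of Theorem \ref{theo:1}]
Throughout, $f$ denotes a bounded measurable function $E\to[0,\infty)$.

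1) \emph{A lower bound in the mean.} Take $B$ and $\nu$ from Lemma \ref{lem:minor}. By Assumption \ref{ass:3} b) and Lemma \ref{lem:control}, every $x\in K$ has a neighbourhood in $E$ on which some $P^k(\cdot,B)$ is bounded away from $0$. Finitely many of these neighbourhoods cover $K$. Applying $P$ once more, we find $q\ge1$ and $c>0$ such that, for all $f$,
\begin{equation}\label{petite}
\sum_{k=1}^qP^kf\;\ge\;c\,\nu(f)\,1_K\;.
\end{equation}
Assumption \ref{ass:2} b) gives $PV\le V-\vep+a1_K$ for some $0<a<\infty$. With $\ov P_n:=\frac1n\sum_{j<n}P^j$, iteration gives $0\le P^nV\le V-n\vep+na\,\ov P_n1_K$. Hence $\liminf_n\ov P_n1_K\ge\vep/a$ everywhere. Now apply $\ov P_n$ to (\ref{petite}). Since $\ov P_nP^kf-\ov P_nf\to0$ for each $k$, we obtain
\begin{equation}\label{mean}
\liminf_{n\to\infty}\ov P_nf(x)\;\ge\;\rho_0(f)\quad\mbox{for all $x\in E$ and all $f$}\;,\qquad\rho_0:=\frac{c\,\vep}{a\,q}\,\nu\ne0\;.
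\end{equation}
The rest of the proof uses only (\ref{mean}) and the Markov property.

2) \emph{An invariant probability.} Let $\Lambda(f):=\liminf_n\ov P_nf(x^*)$. This functional is superadditive, with $\Lambda(1)=1$ and $\Lambda(Pf)=\Lambda(f)$. Call a measure $\rho$ \emph{dominated} if $\rho(f)\le\Lambda(f)$ for all $f$. If $\rho$ is dominated, so is $\rho P$. If $\rho$ and $\rho'$ are dominated, so is their maximum: for a Hahn set $A$ of $\rho-\rho'$,
$$
(\rho\vee\rho')(f)=\rho(f1_A)+\rho'(f1_{A^c})\le\Lambda(f1_A)+\Lambda(f1_{A^c})\le\Lambda(f)\;.
$$
By (\ref{mean}) and induction, the measures $\rho_{j+1}:=\rho_0\vee(\rho_jP)$, $j\ge0$, are dominated and increase with $j$. Their limit $\rho$ satisfies $0<\rho(E)\le1$ and $\rho P\le\rho$. As $\rho P$ and $\rho$ have the same mass, they are equal. Put $\mu:=\rho/\rho(E)$.

3) \emph{A zero-one law.} Let $h$ be bounded and measurable with $Ph=h$. Apply (\ref{mean}) to $h-\inf h$ and to $\sup h-h$, and take the infimum over $x$. This gives $\rho_0(h-\inf h)=\rho_0(\sup h-h)=0$. Adding these, we see that $h$ is constant.

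If $\Gamma$ is an event with $\theta_T^{-1}\Gamma=\Gamma$, this applies to $h(x):=Q_x(\Gamma)$. Moreover $h(X_{kT})=Q_x(\Gamma\mid X_s,\,s\le kT)\to1_\Gamma$ almost surely, by martingale convergence. So either $Q_x(\Gamma)=0$ for all $x$, or $Q_x(\Gamma)=1$ for all $x$.

4) \emph{Proof of c) and a).} By 2) and 3), $Q_\mu$ is invariant and ergodic under $\theta_T$. By Birkhoff's theorem, the convergence in c) holds $Q_\mu$-almost surely. The event that it holds is $\theta_T$-invariant, so by 3) it has $Q_x$-probability $1$ for every $x$. This is c).

With $\eta=1_A(X_0)$ we see that the chain visits $A$ infinitely often whenever $\mu(A)>0$. If $\mu'$ is any invariant probability, integrating the same limit under $Q_{\mu'}$ gives $\mu'(A)=\mu(A)$. This is a).

5) \emph{Proof of b).} The law $\pi_s$ of $\ov X_s$ under $Q_\mu$ is $T$-periodic in $s$, and $\ov\mu=\frac1T\int_0^T\pi_s\,ds$. Started from $\ov\mu$, the process has law $\frac1T\int_t^{t+T}\pi_s\,ds=\ov\mu$ at time $t$, so $\ov\mu$ is invariant. If $\ov\mu(A)>0$, then c) with $\eta=\int_0^T1_A(\ov X_s)\,ds$ shows that $\int_0^\infty1_A(\ov X_s)\,ds=\infty$ almost surely from every starting point $(0,x)$. For a starting point $(s,x)$ with $0<s<T$, apply the Markov property after time $T-s$, when the first component of $\ov X$ has returned to $0$.
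\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: Proof of Lemma \ref{lem:control}}\label{sec:app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We add a strong restoring force to the driving noise. In the limit, the only trace which the noise leaves in the equation is the Stratonovich correction.

\medskip
\begin{proof}
1) Cut off outside a window $G\supset\vph[0,S]$, so that $\vph$ still solves (\ref{control}). The set
$$
\cT:=\{\psi\in C([0,S],\R^d):\psi[0,S]\subset G\,,\;\psi(S)\in B\}
$$
is open and contains $\vph$. By (\ref{loc}), (F) and Fatou's lemma, $\liminf_{y\to x}P_{0,S}(y,B)\ge\PP(X^x\in\cT)$. We show that this probability is positive. For $\la>0$ let
$$
d\xi=dW-\la\xi\,dt\;,\;\xi_0=0\quad,\quad dY=b(t,Y)\,dt+\si(Y)\,(u\,dt+d\xi)\;,\;Y_0=x\;.
$$
Each $\xi^i_t$ is a centred Gaussian variable with variance at most $1/(2\la)$. Since $W$ is uniformly continuous on $[0,S]$, the formula $\xi_t=e^{-\la t}W_t+\int_0^t\la e^{-\la(t-s)}(W_t-W_s)\,ds$ shows that $\xi\to0$ uniformly. So, as $\la\to\infty$,
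\begin{equation}\label{ou}
\sup_{t\le S}\EE|\xi_t|^r=O(\la^{-r/2})\quad(r\ge1)\quad,\quad\sup_{t\le S}|\xi_t|\to0\quad\mbox{almost surely.}
\end{equation}
Let $\tau$ be the exit time of $\xi$ from the unit ball. On $\{\tau>S\}$, the process $Y$ coincides with the solution of the cut-off equation driven by $dW+(u-\la\xi_{t\wedge\tau})\,dt$. Novikov's condition holds for this drift, so by Girsanov's theorem the law of that solution is equivalent to the law of $X^x$. As $\PP(\tau>S)\to1$, it suffices to prove that $Y\to\vph$ in probability, uniformly on $[0,S]$.

2) Write $dR\approx dR'$ if $\sup_{t\le S}|\int_0^t(dR-dR')|\to0$ in probability as $\la\to\infty$. By (\ref{ou}) and Doob's inequality, for $r\ge1$ the terms
$$
O(|\xi|^r)(1+|u|)\,dt\quad,\quad O(|\xi|^r)\,dW\quad,\quad O(\la|\xi|^3)\,dt
$$
are all $\approx0$. Here and below the constants in $O(\cdot)$ are deterministic and do not depend on $\la$. For $g\in C_c^\infty(\R^d,\R^d)$, It\^o's formula reads $dg(Y)=\sum_j(V_jg)(Y)\,d\xi^j+O(1+|u|)\,dt$, where $V_jg=(Dg)\si_j$. The processes $g(Y)\xi^i$ and $g(Y)\xi^i\xi^j$ tend to $0$ uniformly, so the product rule gives
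\begin{align}
0\;\approx\;d\big(g(Y)\,\xi^i\big)&\;\approx\;g(Y)\,d\xi^i+\sum_j(\delta_{ij}-\la\xi^i\xi^j)\,(V_jg)(Y)\,dt\;,\label{prod1}\\
0\;\approx\;d\big(g(Y)\,\xi^i\xi^j\big)&\;\approx\;(\delta_{ij}-2\la\xi^i\xi^j)\,g(Y)\,dt\;.\label{prod2}
\end{align}
By (\ref{prod2}), applied to $V_jg$, we may replace $\la\xi^i\xi^j$ by $\frac12\delta_{ij}$ in (\ref{prod1}). Thus $g(Y)\,d\xi^i\approx-\frac12(V_ig)(Y)\,dt$. Taking $g=\si_i$ and summing over $i$, we get
$$
\si(Y)\,d\xi\;\approx\;(\wt b-b)(t,Y)\,dt\;.
$$

3) Hence $Y_t=x+\int_0^t\big(\wt b(s,Y_s)+\si(Y_s)u(s)\big)\,ds+R_t$, where $\sup_{t\le S}|R_t|\to0$ in probability. Let $\kappa$ be a Lipschitz constant in space for $\wt b$ and $\si$. Comparing with (\ref{control}), Gronwall's lemma gives
$$
\sup_{t\le S}|Y_t-\vph(t)|\;\le\;\sup_{t\le S}|R_t|\;\exp\Big(\kappa\int_0^S(1+|u|)\,dt\Big)\;,
$$
and the right hand side tends to $0$ in probability.
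\end{proof}

\end{document}
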